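\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hs}{H^{\sigma}}

\title[A short proof of quasi-invariance for the quintic NLS]{A short proof of the
quasi-invariance of low regularity Gaussian measures for the 1D quintic nonlinear
Schr\"odinger equation}
\author{Claude}
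\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knezevitch proved that the Gaussian measure with covariance $(1-\Delta)^{-s}$ is
quasi-invariant under the defocusing quintic Schr\"odinger flow on the circle whenever
$s>\frac9{10}$. We give a short proof of this theorem in the same range. It rests on a
deterministic bound for the increment of the $H^s$ energy, which is only quadratic in a
weighted supremum of the Fourier coefficients. The one probabilistic estimate needed is a
union bound for this supremum. The Bou\'e--Dupuis formula, Wiener chaos and weighted
Gaussian measures are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the defocusing quintic Schr\"odinger equation on
$\T=\R/2\pi\Z$:
\begin{equation}\label{NLS}
\begin{cases}
i\p_tu+\p_x^2u=F(u):=|u|^4u, & (t,x)\in\R\times\T,\\
u|_{t=0}=u_0\in\hs(\T).
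\end{cases}
\tag{NLS}
\end{equation}
Here $\|u\|_{\hs}^2=\sum_{k\in\Z}\jb{k}^{2\sigma}|\widehat u(k)|^2$ and
$\jb{k}=(1+k^2)^{1/2}$. The circle carries the measure $\frac{dx}{2\pi}$.

\medskip
\noindent\textbf{Well-posedness for NLS:} The flow is provided by the local theory of
Bourgain \cite{Bo93} and the global theory of Li, Wu and Xu \cite{LWX}. Together they give
the following. For $\sigma>\frac25$ and $u_0\in\hs$, there is a unique global solution
$u\in C(\R;\hs)$ that belongs, locally in time, to the Bourgain space $X^{\sigma,b}$, where
$b>\frac12$ is close to $\frac12$. The solution maps $\Phi(t):u_0\mapsto u(t)$ are
continuous on $\hs$. The spaces $X^{\sigma,b}$ will appear only in
Appendix~\ref{app}.

\medskip
\noindent\textbf{Gaussian initial data and statement of the result:} Let $(g_k)_{k\in\Z}$ be
independent complex random variables with density $\frac1{2\pi}e^{-|z|^2/2}$, and let
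$\mu_s$ be the law of
\[
\phi=\sum_{k\in\Z}\frac{g_k}{\jb{k}^s}e^{ikx}.
\]
This is a Borel probability measure on $\hs$ for each $\sigma<s-\frac12$. When
$s>\frac9{10}$ we can take $\sigma>\frac25$, so that $\Phi(t)_\#\mu_s$ is defined. We prove
the main theorem of \cite{K2}.

\begin{thm}[Knezevitch]\label{main}
Let $s>\frac9{10}$. Then $\Phi(t)_\#\mu_s$ is absolutely continuous with respect to $\mu_s$
for all $t\in\R$.
\end{thm}

Questions of this kind for Hamiltonian PDEs go back to Tzvetkov \cite{Tz}. For \eqref{NLS},
the case $s=1$ follows from the invariance of the Gibbs measure \cite{Bo94}. Even integers
$s\geq2$ were treated by Planchon, Tzvetkov and Visciglia \cite{PTV}, and all $s>\frac32$ by
Knezevitch \cite{K1}. The later paper \cite{K3} obtains quantitative bounds on the densities
in a subinterval of $(\frac54,\frac32]$. As far as we know, the only earlier proof that
reaches $s>\frac9{10}$ is that of \cite{K2}. It combines the normal form of Sun and Tzvetkov
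\cite{ST} with the Bou\'e--Dupuis variational formula. The resulting multilinear expressions
are decomposed dyadically, expanded into Gaussian and drift parts, and estimated case by
case.

\medskip
\noindent\textbf{Overview of the proof and comments:} For the Galerkin approximation of
\eqref{NLS}, the logarithm of the density of the transported measure is an increment of
$\frac12\|v\|_{H^s}^2$ along a solution $v$. We control this increment with the norm
\[
\|v\|_Y:=\sup_{k\in\Z}\,\jb{k}^{\alpha}|\widehat v(k)|,
\]
where $\alpha$ is smaller than $s$. The central estimate (Proposition~\ref{energy}) says
that, as long as $v$ stays in a ball of $\hs$,
\begin{equation}\label{idea}
\Big|\|v(t)\|_{H^s}^2-\|v(0)\|_{H^s}^2\Big|
\lesssim 1+\|v(0)\|_Y^2+\|v(t)\|_Y^2+\int_0^t\big(1+\|v(\tau)\|_Y^2\big)\,d\tau .
\end{equation}
The exponent $2$ is what matters. Indeed, a union bound shows that $\|v\|_Y^2$ has all
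exponential moments under $\mu_s$ on balls of $\hs$. The inequalities of Jensen and
Cauchy--Schwarz then bound the densities in $L^2$, and Fatou's lemma removes the truncation.

To prove \eqref{idea}, we integrate by parts once in time, which leaves a single sum over
six frequencies. Apart from a term handled by Sobolev's inequality, this sum is estimated by
placing two factors in $\ell^\infty$, two in $\ell^2$ and two in $\ell^1$. The same choice
works for all frequency configurations and all $s>\frac9{10}$.

The new ingredient is this multilinear estimate, Proposition~\ref{multi}. The other
ingredients have the following sources.
\begin{itemize}
\item[--] The integration by parts is a variant of the normal form in \cite{ST,K2}, and the
first bound of Lemma~\ref{symbol} is essentially the symbol bound of those papers. The
three-frequency count behind Lemma~\ref{count} originates in \cite{Bo93} and is also used in
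\cite{K2}.
\item[--] Allowing at most two factors in a strong norm is a familiar principle in the
subject, see \cite{GOTW}. The use of deterministic bounds on the flow to control the other
factors comes from \cite{PTV}.
\item[--] The self-improving bound on the densities in Section~\ref{sec:transport} is of
Cruzeiro's type \cite{Cr}. We follow the form given to it by Coe and Tolomeo \cite{CT} and
by Tolomeo and Visciglia \cite[Section 2]{TV}, including the passage to the limit in
\cite{TV}. The norms $\|\cdot\|_Y$ also play a role in \cite{TV}, for the equation on
$\T^2$.
\end{itemize}

\medskip
\noindent\textbf{Further remarks:} Besides the well-posedness theory above, we take from the
literature only Bourgain's $L^4$ estimate, the standard linear estimates in $X^{\sigma,b}$,
Sobolev's embedding and the divisor bound. The condition $s>\frac9{10}$ is needed for the
flow, and again for the embedding $H^{2/5}\subset L^{10}$. A recent preprint of Dodson
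\cite{Do} extends global well-posedness to $\sigma>\frac13$. We do not use it, and we make
no claim for $s\leq\frac9{10}$.

\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:prelim} fixes the parameters
and contains two elementary lemmas. In Section~\ref{sec:nf} we state the multilinear
estimate and deduce \eqref{idea}. Theorem~\ref{main} is proved in
Section~\ref{sec:transport}, and the multilinear estimate in Section~\ref{sec:det}.
Appendix~\ref{app} shows that the Galerkin approximations converge.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Fix $s>\frac9{10}$ and a number $\beta$ with
\[
\max(0,s-1)<\beta<s-\tfrac9{10}.
\]
Set
\begin{equation}\label{param}
\sigma:=\beta+\tfrac25,\qquad r:=s-\beta,\qquad
\delta:=\tfrac13\min(\beta,1),\qquad \alpha:=s-\delta .
\end{equation}
Then $\frac25<\sigma<s-\frac12$ and $2\delta<\frac9{10}<r<1$. We view $\mu_s$ as a measure
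on $\hs$. This loses no generality, since $\sigma$ can be arbitrarily close to $s-\frac12$
and the flows at different regularities agree. Implicit constants may depend on $s$ and
$\beta$, but never on the truncation parameter $N$.

Let $\pi_N$ be the projection onto the frequencies $|k|\leq N$. Write $E_N$ for its range,
$\pi_N^\perp=\mathrm{Id}-\pi_N$, and $\mu_{s,N}=(\pi_N)_\#\mu_s$. For a trigonometric
polynomial $v$ we abbreviate $v_k=\widehat v(k)$, and we put
\[
W(v):=1+\|v\|_Y^2=1+\sup_k\,\jb{k}^{2\alpha}|v_k|^2 .
\]

\subsection{The resonant function and the symmetrized derivative}
\begin{defn}
Let $\Gamma=\{\vec k\in\Z^6: k_1-k_2+k_3-k_4+k_5-k_6=0\}$. The \emph{sign} of the index $j$
is $\eps_j=(-1)^{j-1}$. For $\vec k\in\Gamma$, set
\[
\Omega=\sum_{j=1}^6\eps_jk_j^2=\sum_{j=1}^6\eps_j\jb{k_j}^2,\qquad
\psi=\sum_{j=1}^6\eps_j\jb{k_j}^{2s},
\]
and let $n_1\geq\dots\geq n_6$ be the numbers $\jb{k_j}$ in non-increasing order. A family
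of frequencies with signs is \emph{unpaired} if $k_i\neq k_j$ whenever $\eps_i\neq\eps_j$.
We denote by $\Gamma^*$ the set of unpaired elements of $\Gamma$.
\end{defn}

Note that $n_1\leq5n_2$ on $\Gamma$.

\begin{lem}\label{symbol}
We have $|\psi|\lesssim n_1^{2\beta}(|\Omega|+n_3^{2r})$ on $\Gamma$, and
$|\psi|\lesssim n_1^{2\beta}|\Omega|$ on $\Gamma\setminus\Gamma^*$.
\end{lem}

\begin{proof}
For $x\geq y>0$ and either choice of sign, $|x^s\pm y^s|\lesssim x^{s-1}|x\pm y|$. Apply
this to $x=n_1^2$ and $y=n_2^2$, where $\pm$ is the product of the signs of the two largest
frequencies. Since $|n_1^2\pm n_2^2|\leq|\Omega|+4n_3^2$, we get
\[
|\psi|\lesssim n_1^{2s-2}\big(|\Omega|+n_3^2\big)+n_3^{2s}.
\]
The first bound follows, because $s=\beta+r$ with $\beta>0$ and $r<1$.

If $\vec k\notin\Gamma^*$, two frequencies cancel in $\psi$, in $\Omega$ and in the linear
constraint. The other four can be written $x,\,x+p+q$ with sign $+$ and $x+p,\,x+q$ with
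sign $-$. With $m(\xi)=\jb{\xi}^{2s}$, we then have
\[
\Omega=2pq,\qquad \psi=\int_0^p\!\!\int_0^q m''(x+y+z)\,dz\,dy .
\]
On the convex hull of the four frequencies,
$|m''(\xi)|\lesssim\jb{\xi}^{2s-2}\leq n_1^{2\beta}$. This gives the second bound.
\end{proof}

\subsection{Exponential integrability}
\begin{lem}\label{gauss}
For all $R,\lambda\geq1$,
\[
\sup_{N\in\N}\int_{\{\|v\|_{\hs}\leq R\}}e^{\lambda W(v)}\,d\mu_{s,N}(v)<\infty .
\]
\end{lem}

\begin{proof}
Let $\Xi=\sup_k\jb{k}^{-\delta}|g_k|^2$. For $x\geq1$ we have
$x\jb{k}^\delta\geq x+\jb{k}^\delta-1$, and therefore
\[
\PP(\Xi>x)\leq\sum_ke^{-x\jb{k}^\delta/2}\lesssim e^{-x/2}.
\]
Thus $\E\,e^{\Xi/4}<\infty$. Suppose that $\|\pi_N\phi\|_{\hs}\leq R$. Treating
$\jb{k}\leq K$ and $\jb{k}>K$ separately, we find
$\|\pi_N\phi\|_Y^2\leq K^{2\alpha}R^2+K^{-\delta}\Xi$. It remains to choose
$K^\delta=4\lambda$.
\end{proof}

\section{Normal form reduction and energy estimate}\label{sec:nf}

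\subsection{Truncated system}
For $u_0\in\hs$, let $\Phi^N(t)u_0$ be the value at time $t$ of the solution $v$ of
\begin{equation}\label{trunc}
i\p_tv+\p_x^2v=\pi_NF(v),\qquad v(0)=\pi_Nu_0 .
\end{equation}
This is a Hamiltonian ordinary differential equation on $E_N$. Its solutions are global
because $\|v\|_{L^2}$ is conserved, and its flow preserves the Lebesgue measure of $E_N$ by
Liouville's theorem. The next fact is of a standard kind. Its proof is in
Appendix~\ref{app}.

\begin{prop}\label{approx}
For every $u_0\in\hs$ and $T>0$,
\[
\lim_{N\to\infty}\ \sup_{|t|\leq T}\|\Phi^N(t)u_0-\Phi(t)u_0\|_{\hs}=0 .
\]
\end{prop}

\subsection{The energy estimate}
For trigonometric polynomials $w$ and $v$, define
\[
\cT(w,v):=\sum_{\vec k\in\Gamma}\frac{|\psi|}{\jb{\Omega}}\,
|w_{k_1}|\prod_{j=2}^6|v_{k_j}| .
\]
The set $\Gamma$ and the numbers $|\psi|$, $|\Omega|$ are unchanged when we permute the odd
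indices, permute the even indices, or exchange the two groups. So $w$ may be put in any of
the six positions without changing the sum. The following bounds are proved in
Section~\ref{sec:det}.

\begin{prop}\label{multi}
For all trigonometric polynomials $w$ and $v$,
\begin{align}
\|F(v)\|_{H^\beta}&\lesssim\|v\|_{\hs}^5,\label{Fbound}\\
\cT(w,v)&\lesssim\|w\|_{H^\beta}\|v\|_{\hs}^3\big(\|v\|_{\hs}^2+\|v\|_Y^2\big).
\label{Tbound}
\end{align}
\end{prop}

\begin{prop}\label{energy}
For each $R\geq1$ there is a constant $C_R\geq1$, independent of $N$ and $t$, with the
following property. Let $I_t$ be the closed interval with endpoints $0$ and $t$. If $v$
solves \eqref{trunc} and $\|v(\tau)\|_{\hs}\leq R$ for all $\tau\in I_t$, then
\[
\Big|\tfrac12\|v(t)\|_{H^s}^2-\tfrac12\|v(0)\|_{H^s}^2\Big|
\leq C_R\Big(W(v(0))+W(v(t))+\int_{I_t}W(v(\tau))\,d\tau\Big).
\]
\end{prop}

\begin{proof}[Proof, assuming Proposition~\ref{multi}]
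Put $w=\pi_NF(v)$, so that $\dot v_k=-ik^2v_k-iw_k$. For $\vec k\in\Gamma$, put
$P=v_{k_1}\overline{v_{k_2}}v_{k_3}\overline{v_{k_4}}v_{k_5}\overline{v_{k_6}}$. All the
sums below are finite. We have
\[
\frac{d}{dt}\,\frac12\|v\|_{H^s}^2
=\operatorname{Im}\sum_{\Gamma}\jb{k_6}^{2s}P
=-\frac16\operatorname{Im}\sum_\Gamma\psi P .
\]
The second equality is obtained by symmetrizing: exchanging the odd and even indices turns
$P$ into $\overline P$.

Next, $\dot P=-i\Omega P+P'$, where $P'$ is the sum of the six products obtained from $P$ by
replacing one $v_{k_j}$ with $-iw_{k_j}$. Hence, whether or not $\Omega$ vanishes,
\[
P=\frac{\dot P+P-P'}{1-i\Omega},\qquad\text{and}\qquad |1-i\Omega|=\jb{\Omega}.
\]
Integrating in time, we bound the increment of $\frac12\|v\|_{H^s}^2$ in absolute value by
\[
\cT(v(0),v(0))+\cT(v(t),v(t))+\int_{I_t}\big(\cT(v,v)+\cT(w,v)\big)\,d\tau .
\]
On $I_t$ we have $\|v\|_{H^\beta}\leq R$, and $\|w\|_{H^\beta}\lesssim R^5$ by
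\eqref{Fbound}. We conclude with \eqref{Tbound}.
\end{proof}

\section{Transport of Gaussian measures and proof of the quasi-invariance}
\label{sec:transport}

Fix $R,T\geq1$ and let
\[
A_N:=\Big\{u_0\in\hs:\ \sup_{|\tau|\leq T}\|\Phi^N(\tau)u_0\|_{\hs}\leq R\Big\}.
\]

\begin{prop}\label{transport}
There is a constant $C_{R,T}$ such that, for all $N\in\N$, all $|t|\leq T$ and all Borel
functions $f:E_N\to[0,\infty)$,
\[
\int_{A_N}f(\Phi^N(t)u_0)\,d\mu_s(u_0)\leq C_{R,T}\|f\|_{L^2(\mu_{s,N})} .
\]
\end{prop}

\begin{proof}
Define
\[
Z_t(u_0):=\tfrac12\|\Phi^N(t)u_0\|_{H^s}^2-\tfrac12\|\pi_Nu_0\|_{H^s}^2,
\qquad J:=\sup_{|t|\leq T}\int_{A_N}e^{Z_t}\,d\mu_s .
\]
Since $Z_t\leq\jb{N}^{2s}R^2$ on $A_N$, the number $J$ is finite.

The measure $\mu_{s,N}$ has a density proportional to $e^{-\frac12\|v\|_{H^s}^2}$ on $E_N$,
and the truncated flow preserves the Lebesgue measure. A change of variables therefore gives
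\[
\int f(\Phi^N(t)u_0)^2e^{-Z_t(u_0)}\,d\mu_s(u_0)=\int f^2\,d\mu_{s,N}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_{A_N}f(\Phi^N(t)u_0)\,d\mu_s(u_0)\leq J^{1/2}\|f\|_{L^2(\mu_{s,N})},
\qquad |t|\leq T .
\end{equation}

We now bound $J$. Let $\nu_t$ be the probability measure on $I_t$ obtained by adding unit
point masses at $0$ and $t$ to the Lebesgue measure and dividing by $2+|t|$. Set
$\lambda=(2+T)C_R$ and $f_*(v)=\one_{\{\|v\|_{\hs}\leq R\}}e^{\lambda W(v)}$. For
$u_0\in A_N$, Proposition~\ref{energy} and Jensen's inequality give
\[
e^{Z_t(u_0)}\leq\exp\Big(\int\lambda W(\Phi^N(\tau)u_0)\,d\nu_t(\tau)\Big)
\leq\int f_*(\Phi^N(\tau)u_0)\,d\nu_t(\tau).
\]
Integrate over $A_N$ and apply \eqref{CS} to $f_*$ at each time $\tau$. This yields
$J\leq J^{1/2}\|f_*\|_{L^2(\mu_{s,N})}$. As $J$ is finite, we obtain
$J\leq\|f_*\|_{L^2(\mu_{s,N})}^2$, which is bounded uniformly in $N$ by
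Lemma~\ref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $|t|\leq T$ and
\[
A^R:=\Big\{u_0\in\hs:\ \sup_{|\tau|\leq T}\|\Phi(\tau)u_0\|_{\hs}<R\Big\}.
\]
If $u_0\in A^R$, then by Proposition~\ref{approx} we have $u_0\in A_N$ for large $N$, and
$\Phi^N(t)u_0\to\Phi(t)u_0$ in $\hs$. Let $f:\hs\to[0,1]$ be continuous. Fatou's lemma,
Proposition~\ref{transport} and dominated convergence give
\[
\int_{A^R}f(\Phi(t)u_0)\,d\mu_s
\leq C_{R,T}\liminf_{N\to\infty}\|f\circ\pi_N\|_{L^2(\mu_s)}
=C_{R,T}\|f\|_{L^2(\mu_s)} .
\]
The indicator function of an open set is an increasing limit of such functions. Hence
\[
\mu_s\big(A^R\cap\Phi(t)^{-1}B\big)\leq C_{R,T}\,\mu_s(B)^{1/2}
\]
for all open sets $B$, and then for all Borel sets $B$ by the outer regularity of $\mu_s$.
Since solutions are global, $A^R$ increases to $\hs$ as $R\to\infty$. So $\mu_s(B)=0$
implies $\mu_s(\Phi(t)^{-1}B)=0$. As $T$ is arbitrary, the theorem follows.
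\end{proof}

\section{Counting bound and deterministic estimates}\label{sec:det}

\subsection{Counting bound}
We use two classical facts. The number $d(n)$ of positive divisors of $n\geq1$ is
$O_\eta(n^\eta)$ for every $\eta>0$, and the equation $x^2-xy+y^2=n$ has at most $6d(n)$
integer solutions.

\begin{lem}\label{count}
Let $\eps_1,\eps_2,\eps_3\in\{\pm1\}$ be arbitrary signs. Uniformly in $p,q\in\Z$,
\[
\sum_{\substack{(k_1,k_2,k_3)\ \mathrm{unpaired}\\ \eps_1k_1+\eps_2k_2+\eps_3k_3=p}}
\frac{(\max_j\jb{k_j})^{-\delta}}{\jb{\eps_1k_1^2+\eps_2k_2^2+\eps_3k_3^2-q}}\lesssim1 .
\]
\end{lem}

\begin{proof}
After reordering and changing all signs if necessary, the signs are $(+,-,+)$ or $(+,+,+)$.
Put $\kappa=\sum_j\eps_jk_j^2$, $x=k_1-k_2$ and $y=k_3-k_2$. For fixed $p$, the pair $(x,y)$
determines the triple. In the two cases we have, respectively,
\[
2xy=p^2-\kappa\qquad\text{and}\qquad2(x^2-xy+y^2)=3\kappa-p^2 .
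\]
In the first case $xy\neq0$, because the triple is unpaired.

Let $M\geq1$ be a power of $2$, and consider the triples with
$M\leq\max_j\jb{k_j}<2M$. For them $|x|,|y|\leq4M$, so by the facts above each value of
$\kappa$ is taken $O(M^{\delta/2})$ times. Their contribution is therefore at most a
constant times
\[
M^{-\delta/2}\sum_{|\kappa|\leq12M^2}\jb{\kappa-q}^{-1}\lesssim M^{-\delta/2}\log(2M),
\]
which is summable in $M$.
\end{proof}

\subsection{Proof of the multilinear estimate}
\begin{proof}[Proof of Proposition~\ref{multi}]
Let $V=\sum_k\jb{k}^\beta|v_k|e^{ikx}$ and $G=F(V)$. The embedding
$H^{2/5}(\T)\subset L^{10}(\T)$ gives
\[
\|G\|_{L^2}=\|V\|_{L^{10}}^5\lesssim\|v\|_{\hs}^5,
\qquad\text{while}\qquad
G_k=\sum_{k_2-k_3+k_4-k_5+k_6=k}\ \prod_{j=2}^6\jb{k_j}^\beta|v_{k_j}| .
\]
In the last sum $\jb{k}\lesssim\prod_{j\geq2}\jb{k_j}$. Hence
$\jb{k}^\beta|F(v)_k|\lesssim G_k$, which proves \eqref{Fbound}.

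We turn to \eqref{Tbound}. By Lemma~\ref{symbol}, $\cT(w,v)\lesssim\mathbf I+\mathbf{II}$,
where
\[
\mathbf I:=\sum_\Gamma n_1^{2\beta}|w_{k_1}|\prod_{j=2}^6|v_{k_j}|,\qquad
\mathbf{II}:=\sum_{\Gamma^*}\frac{n_1^{2\beta}n_3^{2r}}{\jb{\Omega}}
|w_{k_1}|\prod_{j=2}^6|v_{k_j}| .
\]

\medskip
\noindent\underline{Estimate for $\mathbf I$:} Since
$n_1^{2\beta}\lesssim(n_1n_2)^\beta\leq\prod_{j=1}^6\jb{k_j}^\beta$, we have
\[
\mathbf I\lesssim\sum_k\jb{k}^\beta|w_k|\,G_k\lesssim\|w\|_{H^\beta}\|v\|_{\hs}^5 .
\]

\medskip
\noindent\underline{Estimate for $\mathbf{II}$:} Split the sum according to the order of the
six numbers $\jb{k_j}$. In each of the finitely many pieces, relabel the frequencies,
together with their signs $\eps_j$, so that $\jb{k_j}=n_j$. The factor $w$ now occupies some
position $j_0$. Write $\{1,2,3\}=\{a,b,c\}$ with $j_0\notin\{a,b\}$, and define
\[
h_{j_0}(k):=\jb{k}^\beta|w_k|,\qquad
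h_j(k):=\jb{k}^\sigma|v_k|\quad\text{for }j\in\{c,4,5,6\}\setminus\{j_0\}.
\]
Then
\begin{equation}\label{hnorms}
\prod_{j\in\{c,4,5,6\}}\|h_j\|_{\ell^2}=\|w\|_{H^\beta}\|v\|_{\hs}^3 .
\end{equation}

We bound the factors in positions $a$ and $b$ by the $Y$ norm, and express the other four
through the $h_j$. Recall that $\sigma=\beta+\frac25$. The three $v$ factors among these
four thus supply a weight which is at most $(n_4n_5n_6)^{-2/5}\leq(n_5n_6)^{-3/5}$, and the
factor in position $c$ supplies a further weight $n_c^{-\beta}$. So the product of the six
factors is at most
\[
\|v\|_Y^2\,(n_an_b)^{-\alpha}n_c^{-\beta}\,(n_5n_6)^{-3/5}\,
h_c(k_c)h_4(k_4)h_5(k_5)h_6(k_6).
\]
Since $\alpha\geq\beta$, we have
$(n_an_b)^{-\alpha}n_c^{-\beta}\leq n_1^{-\beta}(n_2n_3)^{-\alpha}$. Using $n_1\leq5n_2$ and
$\alpha=\beta+r-\delta$, we obtain
\[
n_1^{2\beta}n_3^{2r}(n_an_b)^{-\alpha}n_c^{-\beta}
\lesssim n_1^{\beta-\alpha}n_3^{2r-\alpha}
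=n_1^{-\delta}\Big(\frac{n_3}{n_1}\Big)^{r-2\delta}n_3^{3\delta-\beta}
\leq n_1^{-\delta},
\]
because $2\delta<r$ and $3\delta\leq\beta$. Each piece of $\mathbf{II}$ is therefore bounded
by a constant times
\begin{equation}\label{last}
\|v\|_Y^2\sum_{k_5,k_6}\frac{h_5(k_5)}{\jb{k_5}^{3/5}}\,\frac{h_6(k_6)}{\jb{k_6}^{3/5}}
\sum_{k_1,\dots,k_4}\frac{n_1^{-\delta}}{\jb{\Omega}}\,h_c(k_c)h_4(k_4),
\end{equation}
where the inner sum is still restricted to unpaired tuples with $\sum_{j=1}^6\eps_jk_j=0$.

Fix $k_5$, $k_6$ and any one of $k_1,\dots,k_4$. By Lemma~\ref{count}, the sum of
$n_1^{-\delta}\jb{\Omega}^{-1}$ over the three remaining frequencies is $O(1)$. The
Cauchy--Schwarz inequality then bounds the inner sum in \eqref{last} by
\[
\Big(\sum_{k_1,\dots,k_4}\frac{n_1^{-\delta}}{\jb{\Omega}}h_c(k_c)^2\Big)^{1/2}
\Big(\sum_{k_1,\dots,k_4}\frac{n_1^{-\delta}}{\jb{\Omega}}h_4(k_4)^2\Big)^{1/2}
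\lesssim\|h_c\|_{\ell^2}\|h_4\|_{\ell^2}.
\]
Finally, $\jb{k}^{-3/5}$ belongs to $\ell^2$, so the outer sum contributes
$O(\|h_5\|_{\ell^2}\|h_6\|_{\ell^2})$. By \eqref{hnorms},
\[
\mathbf{II}\lesssim\|w\|_{H^\beta}\|v\|_{\hs}^3\|v\|_Y^2 ,
\]
and \eqref{Tbound} is proved.
\end{proof}

\appendix
\section{Approximation of the flow by the truncated flow}\label{app}

The space $X^{\sigma,b}$ is defined by the norm
$\|\jb{k}^\sigma\jb{\tau+k^2}^b\widetilde u(\tau,k)\|_{L^2_\tau\ell^2_k}$, where
$\widetilde u$ is the space-time Fourier transform. Bourgain's estimate \cite{Bo93} states
that $X^{0,3/8}\subset L^4(\R\times\T)$. We need two consequences of it.

First, the solution $u(t)=\Phi(t)u_0$ agrees on $[-T,T]$ with some $U\in X^{\sigma,b}$,
$b>\frac12$. Hence, as $N\to\infty$,
\begin{equation}\label{tail}
\jb{N}^\sigma\|\pi_N^\perp u\|_{L^4([-T,T]\times\T)}
\lesssim\|\pi_N^\perp U\|_{X^{\sigma,b}}\longrightarrow0 .
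\end{equation}
Second, suppose that $(i\p_t+\p_x^2)w=\pi_NG$ on an interval $I$ with $|I|\leq1$, and let
$t_0\in I$. Then, uniformly in $N$,
\begin{equation}\label{strich}
\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^4(I\times\T)}
\lesssim\|w(t_0)\|_{L^2}+\|G\|_{L^{4/3}(I\times\T)} .
\end{equation}
Indeed, $L^{4/3}\subset X^{0,-3/8}$ by duality, the time-localized Duhamel operator maps
$X^{0,-3/8}$ to $X^{0,5/8}$, and $X^{0,5/8}\subset L^\infty_tL^2_x\cap L^4_{t,x}$. See
\cite[Section 2.6]{Tao} for these linear estimates.

\begin{proof}[Proof of Proposition~\ref{approx}]
We treat positive times, the negative ones being identical. Let $u(t)=\Phi(t)u_0$,
$v(t)=\Phi^N(t)u_0$ and $w=\pi_Nu-v$. Then
\[
(i\p_t+\p_x^2)w=\pi_N\big(F(u)-F(v)\big),\qquad w(0)=0 .
\]
Let $T_N\in(0,T]$ be the largest time such that $\|w\|_{\hs}\leq1$ on $[0,T_N]$. In the rest
of the proof, $C$ may depend on $u_0$ and $T$, but not on $N$.

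Since $\hs\subset L^8$, both $u$ and $v$ are bounded by $C$ in $L^8(\T)$ on $[0,T_N]$.
Moreover, $|F(u)-F(v)|\lesssim(|u|^4+|v|^4)|w+\pi_N^\perp u|$. So, for any interval
$I\subset[0,T_N]$, H\"older's inequality gives
\[
\|F(u)-F(v)\|_{L^{4/3}(I\times\T)}
\leq C|I|^{1/2}\big(\|w\|_{L^4(I\times\T)}+\|\pi_N^\perp u\|_{L^4(I\times\T)}\big).
\]
Insert this in \eqref{strich}. If $|I|$ is small enough, independently of $N$, the term
$\|w\|_{L^4(I\times\T)}$ is absorbed by the left-hand side. Iterating over a bounded number
of such intervals, and using $w(t)\in E_N$, we find
\[
\sup_{0\leq t\leq T_N}\|w(t)\|_{\hs}
\leq\jb{N}^\sigma\sup_{0\leq t\leq T_N}\|w(t)\|_{L^2}
\leq C\jb{N}^\sigma\|\pi_N^\perp u\|_{L^4([0,T]\times\T)} .
\]
The right-hand side tends to $0$ by \eqref{tail}. By continuity of $w$, it follows that
$T_N=T$ for large $N$, and that $w\to0$ in $C([0,T];\hs)$. Finally, $\pi_N^\perp u\to0$ in
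$C([0,T];\hs)$, because $u([0,T])$ is compact in $\hs$.
\end{proof}

\end{document}
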